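\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Canonical threefolds in codimension three}
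\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the list of $18$ families of canonical threefolds in $\Gr(2,5)$ format found by Brown, Kasprzyk and Zhu is complete, with no bound on the weights and for arbitrary canonical singularities. We also prove that the canonical ring of a threefold is Gorenstein whenever it has seven generators, and that larger Pfaffian formats give no further families. Hence a $\Q$-factorial canonical threefold of codimension three with isolated singularities is, up to degeneration, a complete intersection or a member of one of the $18$ families.
\end{abstract}
\maketitle

\section{Canonical rings with seven generators}

By a \emph{canonical threefold} we mean a normal complex projective threefold $X$ with canonical singularities and $K_X$ ample. We do not assume that $X$ is $\Q$-factorial, so the canonical model of every threefold of general type is allowed. We say that $X$ has \emph{codimension three} if $R=\bigoplus_{m\ge0}H^0(X,mK_X)$ is minimally generated by seven elements. Their degrees $a_0\le\dots\le a_6$ are the \emph{weights}, and $X\subset\PP(a_0,\dots,a_6)$. The \emph{adjunction number} is $k=1+\sum a_i$.

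Such an $X$ is in \emph{$\Gr(2,5)$ format} if its ideal is generated by the maximal Pfaffians of a skew $5\times5$ matrix whose entries have positive degrees $\chi_{ij}=w_i+w_j$. Here $w_1\le\dots\le w_5$ lie in $\frac12\Z$, and $k=2\sum w_i$.

Iano-Fletcher~\cite{IF} listed quasismooth canonical complete intersections, and Chen, Chen and Chen~\cite{CCC} proved that his lists are complete. Using the weighted Grassmannians of Corti and Reid~\cite{CR}, Brown, Kasprzyk and Zhu~\cite[Theorem~1.1]{BKZ} found the $18$ families in $\Gr(2,5)$ format recalled in Table~\ref{tab:18}. They used a computer enumeration of the range $k\le71$, and Qureshi~\cite{Q} later recovered the same list. The authors of~\cite{BKZ}, whose threefolds are $\Q$-factorial, expected that codimension three contains nothing else except complete intersections and their degenerations. We prove the following.

\begin{thm}\label{thm:main}
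Let $X$ be a canonical threefold of codimension three. Then $h^1(\cO_X)=h^2(\cO_X)=0$, the canonical ring is Gorenstein, and one of the following holds.
\begin{enumerate}
\item $X$ is a complete intersection, or a flat limit of complete intersections.
\item $X$ belongs to one of the $18$ families of Table~\ref{tab:18}, or is a flat limit of members of family~$1$ or family~$2$.
\item $X$ is defined by the Pfaffians of a skew $5\times5$ matrix with $w_1+w_2<0$. In this case $X$ is not $\Q$-factorial, or is singular along a curve.
\end{enumerate}
Moreover, every canonical threefold in $\Gr(2,5)$ format belongs to one of the $18$ families.
\end{thm}

\begin{cor}
A $\Q$-factorial canonical threefold of codimension three with isolated singularities, for example terminal singularities, is as in \textup{(1)} or \textup{(2)}.
\end{cor}

Case~(3) does occur, even with terminal singularities (Example~\ref{eg:neg}), so $\Q$-factoriality cannot be omitted from the corollary. We do not classify case~(3), and we do not decide whether it contains a $\Q$-factorial threefold with a curve of singularities. That question is the only part of the expectation of~\cite{BKZ} that remains open.

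The proof has three parts. Skoda's theorem and a count of Koszul homology show that $R$ is Gorenstein, with at most seven equations (Proposition~\ref{prop:gor}). Degenerating the Pfaffian matrix then gives inequalities for the weights (Proposition~\ref{prop:key}). Finally, these inequalities and Riemann--Roch show that $k\le71$ in $\Gr(2,5)$ format (Theorem~\ref{thm:bound}).

The only computer calculation that we use is the enumeration of~\cite{BKZ}. Its automated steps test only the Hilbert series, and their unfiltered output, recorded in the column ``\#raw'' of~\cite[Table~1]{BKZ}, is as follows.

\begin{thm}[{\cite[\S3 and Tables 1, 2]{BKZ}}]\label{thm:BKZ}
Suppose that all $w_i+w_j$, $1\le i<j\le5$, are positive integers, and that $k=2\sum w_i\le71$. Let $\PP(a_0,\dots,a_6)$ be well formed, with $\sum a_i=k-1$ and $a_6\le w_4+w_5$. If the series~\eqref{eq:hilb} below is the Hilbert series given by orbifold Riemann--Roch for the canonical polarisation and some basket of terminal quotient singularities, then $(a,w)$ appears in Table~\ref{tab:18}.
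\end{thm}

\section{Formats of canonical rings}

From now on $X$ is a canonical threefold of codimension three. Write $R=S/I$ with $S=\C[x_0,\dots,x_6]$ and $\deg x_i=a_i$, let $\fm=(x_0,\dots,x_6)$, and put $Y=\Spec R$. Fix a resolution $V\to X$.

\subsection{Forms on the affine cone}
Let $\varphi\ne0$ be a rational $3$-form on $V$. Write $z$ for $\varphi$ regarded as an element of degree one of the fraction field $\C(X)(z)$ of $R$. The form
\[
\omega=\varphi\wedge dz/z^2
\]
does not depend on $\varphi$. It has no zeros or poles over the smooth locus of $X$, so it generates the canonical module of the normal ring $R$. Thus $\omega_R\cong R(1)$.

Given a valuation $v$, we always choose $\varphi$ to generate $\omega_V$ at the centre of $v$ on $V$. Since $X$ has canonical singularities, each $f\in R_m$ is a regular pluricanonical form on $V$. Hence
\begin{equation}\label{eq:reg}
f=sz^m\quad\text{with } s\in\C(X),\ v(s)\ge0.
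\end{equation}

\begin{lem}\label{lem:gcd}
No five weights have a common factor $e>1$.
\end{lem}
\begin{proof}
Otherwise the other two variables vanish on a curve in $X$, and so does $R_m$ for every $m$ prime to $e$. But $K_X$ is Cartier outside a finite set, and $\cO_X(mK_X)$ is globally generated for $m\gg0$.
\end{proof}

Let $l_1,\dots,l_4$ be general $\C$-linear combinations of $x_0,\dots,x_6$. They need not be homogeneous. They generate a reduction $\fq$ of the maximal ideal of $R_\fm$. The next lemma is of Brian\c{c}on--Skoda type; compare the multiplicity bounds of Huneke and Watanabe~\cite{HW}.

\begin{lem}\label{lem:skoda}
We have $\fm^6R_\fm\subset\fq$.
\end{lem}
\begin{proof}
Let $f\in R_m$ with $m\ge2$, and let $v$ be the valuation of a divisor over $Y$. If $v(z)\ge0$, then $f\omega=sz^{m-2}\varphi\wedge dz$ has order at least zero. If $v(z)<0$, then $v(\omega)=v(\varphi\wedge dz/z)-v(z)\ge0$, and again $v(f\omega)\ge0$. So the multiplier ideal $\cJ(\cO_Y)$ contains $\fm^2$.

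Skoda's theorem~\cite[\S9.6]{Laz} holds on a normal variety with Cartier canonical class, and gives $\cJ(\fq^4)=\fq\,\cJ(\fq^3)$. Near the vertex we therefore have $\fm^6\subset\fm^4\cJ(\cO_Y)\subset\cJ(\fm^4)=\cJ(\fq^4)\subset\fq$.
\end{proof}

\subsection{The Gorenstein property}
By Buchsbaum and Eisenbud~\cite{BE}, a Gorenstein ideal of codimension three in a regular local ring, or in $S$, is minimally generated by the maximal Pfaffians of a skew matrix of odd size with entries in the maximal ideal. We write $\mu$ for the minimal number of generators of a module.

\begin{prop}\label{prop:gor}
We have $h^1(\cO_X)=h^2(\cO_X)=0$, the ring $R$ is Gorenstein, and $\mu(I)\le7$.
\end{prop}
\begin{proof}
Put $q_i=h^i(\cO_X)$. By Kawamata--Viehweg vanishing and Serre duality, the local cohomology of $R$ below the top consists of
\[
U=H^2_\fm(R)=H^1(\cO_X)\oplus H^1(K_X),\qquad U'=H^3_\fm(R)=H^2(\cO_X)\oplus H^2(K_X).
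\]
These modules are dual to each other. They live in degrees $0,1$, where they have dimensions $(q_1,q_2)$ and $(q_2,q_1)$ respectively.

\emph{Step 1: a module with few generators.}
The second syzygies of $U'$ have degree at least two, so $\Ext^2_S(U',U)$ vanishes in degree zero. The truncation of $\mathbf R\Gamma_\fm(R)$ in cohomological degrees at most three is therefore $U[-2]\oplus U'[-3]$. Tensoring the truncation triangle with the Koszul complex of $l=(l_1,\dots,l_4)$ gives an exact sequence
\[
0\to G\to R_\fm/\fq\to H^4_\fm(R),\qquad G=H_2(l;U)\oplus H_3(l;U').
\]
Let $(S',\fn)$ be the three-dimensional regular local ring $S_\fm/(l)$, and write $G=J/IS'$. Since $\omega_R\cong R(1)$, the socle of $H^4_\fm(R)$ is one-dimensional. So $A=S'/J$ is zero or Artinian Gorenstein. By Lemma~\ref{lem:skoda}, $\fn^6A=0$.

Suppose that $\mu(J)\ge9$. Then $J\subset\fn^4$. The ideal $\fn^3A$ annihilates itself, so its length is at most that of $A/\fn^3A$, which is ten. But $\fn^3A/\fn^4A$ already has length ten. Hence $\fn^4A=0$ and the socle has dimension at least ten, a contradiction. Thus
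\begin{equation}\label{eq:mu}
\mu(G)\le\mu(J)\le7,\qquad \mu(J)\text{ is odd},\qquad J\subset\fn^3\text{ if }\mu(J)=7.
\end{equation}

\emph{Step 2: counting generators.}
Write $G=G_0\oplus G_1$ according to the degree of the coefficients in $U$ and $U'$, and put $\Lambda^p=\bigwedge^p\C^4$. Then $G_0$ is the sum of the kernels of the mutually transposed maps
\[
\Lambda^2\otimes U_0\to\Lambda^1\otimes U_1,\qquad \Lambda^3\otimes U'_0\to\Lambda^2\otimes U'_1,
\]
and $G_1$ is the sum of the cokernels of
\[
\Lambda^3\otimes U_0\to\Lambda^2\otimes U_1,\qquad \Lambda^4\otimes U'_0\to\Lambda^3\otimes U'_1.
\]
So $\gamma_i=\dim G_i$ satisfy
\[
\gamma_0\text{ is even},\qquad \gamma_0\ge|6q_1-4q_2|,\qquad \gamma_1\ge5q_2.
\]
Let $\rho\le\min(7,q_1q_2)$ be the rank of $R_1\to\Hom(U_0,U_1)$. The variables act on $G$ through this $\rho$-dimensional space, and the four general combinations $l_i$ act as zero. Hence $\fm G\subset G_1$ and $\dim\fm G\le\max(\rho-4,0)\,\gamma_0$.

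Suppose that $\rho\le4$ and $(q_1,q_2)\ne(0,0)$. Then $\mu(G)=\gamma_0+\gamma_1$. If $q_2=0$, this equals $10q_1$. If $q_1=q_2=1$, the transposed maps are contractions with one covector and have rank at most three, so $\gamma_0\ge4$ and $\gamma_1\ge5$. In the other cases the displayed bounds give $\gamma_0+\gamma_1\ge9$ directly. Each case contradicts~\eqref{eq:mu}.

Suppose that $\rho\ge5$. Then $\mu(G)\ge\max(\gamma_0,\gamma_1-2\gamma_0)$, so $\gamma_0\le6$ and $\gamma_1\le19$. Since $q_1q_2\ge5$, this forces $q_2=3$ and $q_1\in\{2,3\}$. If $\mu(J)\le5$, we would have $\gamma_0\le4$ and $15\le\gamma_1\le13$. So $\mu(J)=7$, and $IS'\subset\fn^3$.

\emph{Step 3: excluding $\rho\ge5$.}
By Serre duality and Hodge symmetry, $\rho$ is the dimension of the span of the forms $\eta_i\wedge\sigma_j$, where $\eta_i$ and $\sigma_j$ are bases of $H^0(\Omega^1_V)$ and $H^0(\Omega^2_V)$. Consider the generic rank of the $\eta_i$.

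If it is three, the products $\eta_i\wedge\eta_j$ span $H^0(\Omega^2_V)$, and $\rho=1$. If it is two, these products span at least $q_1-1$ dimensions and are killed by every $\eta_i$. Then $\rho\le q_1(4-q_1)\le4$.

So the generic rank is one, and the $2\times2$ minors of the matrix $(\eta_i\wedge\sigma_j)$ of elements of $R_1$ lie in $I$. They do not all vanish in $S$, because a linear space of $q_1\times3$ matrices of rank at most one has dimension at most three. Thus $I$ contains a nonzero quadratic form in the variables. It remains nonzero modulo the general forms $l_i$, contradicting $IS'\subset\fn^3$.

Therefore $q_1=q_2=0$. So $R$ is Cohen--Macaulay, and hence Gorenstein. Finally $G=0$, so $\mu(I)=\mu(J)\le7$.
\end{proof}

Thus $I$ is minimally generated by the Pfaffians $\Pf_1,\dots,\Pf_n$ of a skew matrix $M=(m_{ij})$ with entries in $\fm$, where $n\in\{3,5,7\}$. There are $w_1\le\dots\le w_n$ with $2\sum w_i=k$ such that $m_{ij}$ has degree $\chi_{ij}=w_i+w_j$ and $\Pf_i$ has degree $k/2-w_i$. Entries of degree at most zero vanish. The Hilbert series is
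\begin{equation}\label{eq:hilb}
\Bigl(1-\sum_i t^{k/2-w_i}+\sum_i t^{k/2+w_i}-t^k\Bigr)\Big/\prod_i(1-t^{a_i}).
\end{equation}

\subsection{A second system of weights}
The next result is a Pfaffian analogue of Reid's test of a canonical hypersurface singularity by weightings~\cite[\S4]{YPG}. It requires no generality assumption on $M$.

\begin{prop}\label{prop:key}
Give the variables positive integer weights $b_0,\dots,b_6$. Let $u_1,\dots,u_n$ be numbers with $u_i+u_j\in\Z$, such that every monomial of $m_{ij}$ has $b$-weight at least $u_i+u_j$. If the variables with $b_i\ge a_i$ have a common zero on $X$, then
\[
\sum b_i>2\sum u_i.
\]
\end{prop}
\begin{proof}
Suppose that $\alpha=\sum b_i-2\sum u_i\le0$. Put $y_i=\tau^{-b_i}x_i$, and let $\cR\subset R[\tau^{\pm1}]$ be the image of the polynomial ring $P=\C[\tau,y_0,\dots,y_6]$. The matrix $M_\tau=(\tau^{-u_i-u_j}m_{ij})$ has entries in $P$, and its Pfaffians vanish in $\cR$. Its Pfaffian complex $F$ need not be exact, but it maps to a free resolution of $\cR$. Dualising gives
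\[
\omega_\cR=\Ext^3_P(\cR,\omega_P)\longrightarrow H^3\bigl(\Hom(F,\omega_P)\bigr)\cong P/\Pf(M_\tau)\longrightarrow\cR.
\]
These maps become isomorphisms after inverting $\tau$. So $\omega_\cR\subset\cR\,\Omega$, where the rational form $\Omega$ that maps to $1$ is a constant multiple of $\tau^j\omega\wedge d\tau$ for some $j$.

To find $j$, give $y_i$ degree $b_i$ and $\tau$ degree $-1$. Then $R$ has degree zero and $F_3=P(-2\sum u_i)$, so $\Omega$ has degree $\alpha-1$. Hence $j=-\alpha$, and up to a constant
\[
\Omega=\tau^{1-\alpha}z^{-1}\Theta,\qquad \Theta=\varphi\wedge\frac{dz}{z}\wedge\frac{d\tau}{\tau}.
\]

Let $\cR^\nu$ be the normalisation of $\cR$. Let $E\subset\Spec\cR^\nu$ be a component of $(\tau=0)$, with valuation $v$, and put $e=v(\tau)$. We have $\omega_{\cR^\nu}\subset\omega_\cR$. So some section of $\omega_{\cR^\nu}$ of order zero along $E$ has the form $g\Omega$ with $g\in\cR$, and then $g\cR^\nu\subset\cR$. It follows that $v(\Omega)\le0$, and that equality implies that the normalisation is an isomorphism at the generic point of $E$. The inequality reads
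\[
v(z)\ge(1-\alpha)e+v(\Theta).
\]
Near the centre of $v$ on $V\times\PP^1_z\times\mathbb A^1_\tau$, the form $\Theta$ has only logarithmic poles, along $z=0$, $z=\infty$ and $\tau=0$. So $v(\Theta)\ge-1$, with equality only if $v$ is trivial on $\C(X)$.

We claim that $v(z)\ge e$. Otherwise $v(z)=e-1$, $v(\Omega)=0$, and $v$ is trivial on $\C(X)$. Then $0\le v(y_i)=(e-1)a_i-eb_i$, so $e\ge2$, and $e$ divides $a_i$ whenever $y_i$ does not vanish on $E$. By Lemma~\ref{lem:gcd} there are at most four such $y_i$. They generate the function field of $E$, which has transcendence degree four and contains $\C(X)$. So $X$ is unirational, which is impossible. This proves the claim.

By~\eqref{eq:reg} we get $v(y_i)\ge e(a_i-b_i)$. This holds for every $E$, so each $y_i$ with $b_i<a_i$ vanishes on the whole fibre $\tau=0$ of $\Spec\cR$.

Now grade $\cR$ by $\deg y_i=a_i$ and $\deg\tau=0$. A common zero on $X$ of the variables with $b_i\ge a_i$ defines a section of the proper map $\Proj\cR\to\mathbb A^1_\tau$ over $\tau\ne0$. All the $y_i$ vanish at its limit over $\tau=0$, a contradiction.
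\end{proof}

\subsection{Removing larger formats}\label{sec:larger}
Suppose that $w_i+w_j=0$ for some $i\ne j$, and replace $m_{ij}=0$ by a parameter $\lambda$. For small $\lambda$ the Pfaffians still have codimension three, so the Pfaffian complex stays exact and we obtain a flat family. For $\lambda\ne0$, row and column operations split off an invertible $2\times2$ block. Thus $X$ is a flat limit of Pfaffian varieties of size $n-2$, with $w_i$ and $w_j$ deleted.

\begin{lem}\label{lem:free}
If the variables of weight one have no common zero on $X$, then $k\le20$.
\end{lem}
\begin{proof}
Four general elements of $R_1$ form a regular sequence. The quotient $\bar R$ is a graded Artinian Gorenstein ring with socle in degree five. It is minimally generated by the three remaining variables, so their weights are at most five.
\end{proof}

\begin{prop}\label{prop:seven}
If $n=7$, then $X$ is a flat limit of members of family~$1$ or family~$2$.
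\end{prop}
\begin{proof}
Proposition~\ref{prop:key}, with all $b_i=1$ and all $u_i=\frac12$, shows that the variables of weight one have no common zero on $X$. Take $\bar R$ as above. Since $I\subset\fm^3$, the ten monomials of order at most two in the generators of $\bar R$ are independent. In particular these generators have weight at most two.

If $j$ of them have weight two, then $j(j+1)/2\le\dim\bar R_4=\dim\bar R_1=3-j$, so $j\le1$. By symmetry, the Hilbert function of $\bar R$ is $(1,3,6,6,3,1)$ if $j=0$, and $(1,2,4,4,2,1)$ if $j=1$. Comparing with~\eqref{eq:hilb}, we find, up to order,
\[
a=(1^7),\ w=(0,1,1,1,1,c,-c)\qquad\text{or}\qquad a=(1^6,2),\ w=(\tfrac12,\tfrac12,\tfrac12,\tfrac32,\tfrac32,c,-c)
\]
for some $c$. Deleting $c$ and $-c$ as above gives family~$1$ or~$2$.
\end{proof}

\section{Enumeration of weights and baskets}

\begin{thm}\label{thm:bound}
A canonical threefold in $\Gr(2,5)$ format has $k\le71$.
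\end{thm}

Throughout this section we assume that $X$ is in $\Gr(2,5)$ format with $k\ge72$, and we derive a contradiction.

\subsection{The largest weights}
We use repeatedly the identity
\begin{equation}\label{eq:k}
k=2\chi_{ij}+\chi_{pq}+\chi_{pr}+\chi_{qr},\qquad\{i,j,p,q,r\}=\{1,\dots,5\}.
\end{equation}
It gives $\chi_{34}<k/3$ and $k/5\le\chi_{45}<k/2$.

\begin{lem}\label{lem:shape}
We have $\chi_{15}\le a_6\le\chi_{34}$, so every equation has degree greater than $a_6$. Moreover
\[
a_6<k/3,\qquad a_5+a_6<k/2,\qquad a_4\le k/5,\qquad a_3\le k/6.
\]
\end{lem}
\begin{proof}
If $\chi_{15}>a_6$, then the last column of $M$ lies in $\fm^2$. In view of Lemma~\ref{lem:free}, this contradicts Proposition~\ref{prop:key} with all $b_i=1$ and $u=\frac12(1,1,1,1,3)$. So $\chi_{15}\le a_6$.

Next we prove the inequalities in the last column of the following table.
\[
\begin{array}{cll}
j&c&\\ \hline
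1&(0,0,0,0,1)&a_6\le\max(\chi_{34},\ \chi_{45}/2)\\
2&\frac12(-1,1,1,1,1)&a_5\le\max(\chi_{15},\ \chi_{45}/2)\\
3&(0,0,0,1,1)&a_4\le\max(\chi_{23},\ \chi_{35}/2,\ \chi_{45}/3)\\
4&\frac12(1,1,1,1,1)&a_3\le\chi_{45}/2\\
4&\frac12(-1,1,1,1,3)&a_3\le\max(\chi_{14},\ \chi_{15}/2,\ \chi_{34}/2,\ \chi_{45}/3)
\end{array}
\]
Suppose that one of them fails, and put $s=a_{7-j}$. Then $s\ge2$, and $\lfloor\chi_{pq}/s\rfloor\le c_p+c_q$ for all $p\ne q$. Set $b_i=a_i-\lfloor a_i/s\rfloor$ and $u=w-c$. A monomial of degree $\chi_{pq}$ has $b$-weight at least $\chi_{pq}-\lfloor\chi_{pq}/s\rfloor\ge u_p+u_q$. Also
\[
\sum b_i\le k-1-j=2\sum u_i.
\]
The variables with $b_i\ge a_i$ are those of weight less than $s$. They vanish on a coordinate stratum of dimension at least $j-1$, and so does each $m_{pq}$ with $c_p+c_q=0$.

This stratum meets $X$. For $j=1$ all equations vanish on it. For $j=2$ only one equation remains. For $j=3$ only the maximal minors of a $3\times2$ matrix remain, and they cut out a cone of codimension at most two. For $j=4$ the stratum has dimension at least three. In each case Proposition~\ref{prop:key} gives a contradiction.

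Since $\chi_{45}=\chi_{34}+\chi_{15}-\chi_{13}<\chi_{34}+a_6$, the first row gives $a_6\le\chi_{34}<k/3$. The least degree of an equation is $\chi_{12}+\chi_{34}>a_6$. The second row gives $a_5+a_6<k/2$, because $\chi_{34}+\chi_{15}=k/2-w_2$ with $w_2>0$, and $2\chi_{34}+\chi_{45}<k$.

For $a_4$ we use the third row. The case $a_4\le\chi_{45}/3$ is clear. If $a_4\le\chi_{35}/2$, then $k>\chi_{34}+\chi_{35}+\chi_{45}\ge5a_4$. If $a_4\le\chi_{23}$, then by the second row $a_4\le\chi_{15}$ or $2a_4\le\chi_{45}$. Now~\eqref{eq:k}, with $ij=15$ or $45$ respectively, gives $k\ge5a_4$.

For $a_3$, the last row gives $a_3\le k/6$ unless $a_3\le\chi_{14}$. By the third row we may also assume that $a_3\le\chi_{23}$ or $2a_3\le\chi_{35}$. Since $2a_3\le\chi_{45}$, identity~\eqref{eq:k}, with $ij=23$ or $35$ respectively, gives $k\ge6a_3$.
\end{proof}

Call a weight \emph{small} if it is at most $7$. The lemma gives $a_0+\dots+a_3>\frac{3k}{10}-1>20$ and $a_0+\dots+a_4>35$. Hence
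\begin{equation}\label{eq:small}
\text{at most four weights are small, and any four weights have sum at least }21.
\end{equation}
Also $a_6\ge11$. So for $m\le11$ the plurigenus $P_m$ is the number of monomials of degree $m$.

\subsection{The volume}
Since $w_1+w_2>0$, we have $w_1^3+w_2^3\ge(w_1+w_2)^3/4$. Convexity then gives $\sum w_i^3\ge(k/2)^3/25$. Expanding~\eqref{eq:hilb} at $t=1$, we get
\begin{equation}\label{eq:vol}
K_X^3=\frac{(k/2)^3-\sum w_i^3}{3\prod a_i}\le\frac{k^3}{25\prod a_i}.
\end{equation}
We bound the product by majorisation. Let $\xi_1,\dots,\xi_7>0$ have sum $k-1$, and suppose that each partial sum $\xi_1+\dots+\xi_j$ is at least the sum of the $j$ largest weights. Then $\prod a_i\ge\prod\xi_i$, by Karamata's inequality for the logarithm.

\begin{lem}
We have $p_g(X)=0$, and so $\chi(\cO_X)=1$.
\end{lem}
\begin{proof}
Suppose not. Put $\beta=1$ if $p_g\ge2$, and $\beta=2$ if $p_g=1$. By Lemma~\ref{lem:shape} we may take
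\[
\xi=\bigl(\tfrac k3,\ \tfrac k6,\ \tfrac k5,\ \tfrac k6,\ \tfrac{2k}{15}-2-\beta,\ \beta,\ 1\bigr).
\]
As $k\ge72$, inequality~\eqref{eq:vol} gives $K_X^3\le1/22$ if $p_g\ge2$, and $K_X^3<1/37$ if $p_g=1$. But a threefold of general type has volume at least $1/3$ if $p_g\ge2$, by~\cite{Ch}, and at least $1/30$ if $\chi(\cO)\le0$, by~\cite[Theorem~1.1]{CC08}. Since $\chi(\cO_X)=1-p_g$, both cases are impossible.
\end{proof}

Suppose that $a_i\ge\beta_i>0$ for $0\le i\le3$, where $\sum\beta_i<k/2-1$. Taking $\xi=(\frac k3,\frac k6,\frac k2-1-\sum\beta_i,\beta_3,\dots,\beta_0)$ gives
\[
K_X^3\le\frac{18k}{25\,(k/2-1-\sum\beta_i)\prod\beta_i}.
\]
The right side decreases with $k$. We need four instances:
\begin{equation}\label{eq:four}
\begin{array}{c|cccc}
\beta&(3,5,6,7)&(4,5,6,7)&(7,7,7,7)&(7,7,7,7),\ k\ge85\\ \hline
K_X^3<&1/170&1/210&1/324&1/529
\end{array}
\end{equation}

\subsection{The small weights}
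We use the basket calculus of Chen and Chen~\cite[\S\S2--3]{CC10}, as~\cite{CCC} does for complete intersections; see also Zhu~\cite{Z} for the case $\chi(\cO_X)=1$. Let $\cB$ be Reid's basket of $X$. We write its point $\frac1r(1,-1,b)$, with $0<b\le r/2$, as $(b,r)$ or $\frac br$. With $\chi(\cO_X)=1$, the plurigenus formula~\cite{YPG} reads
\begin{gather}
K_X^3=\sum_\cB\frac{b^2}{r}-4-3P_2+P_3,\label{eq:K3}\\
P_{m+1}-P_m=\frac{m^2}{2}K_X^3-2+\sum_\cB\frac{\overline{mb}\,(r-\overline{mb})}{2r}\qquad(m\ge2),\label{eq:RR}
\end{gather}
where the bar denotes the least residue modulo $r$.

A point of $\cB$ that is not in the sequence $\frac12,\frac25,\frac13,\frac14,\frac15,\dots$ lies between two neighbours $\frac{b'}{r'}$ and $\frac{b''}{r''}$ of that sequence. Then $(b,r)=i(b',r')+j(b'',r'')$ for positive integers $i,j$. Replacing the point by $i$ and $j$ copies of these neighbours increases~\eqref{eq:K3} by
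\begin{equation}\label{eq:loss}
\frac{ij}{r'r''(ir'+jr'')},
\end{equation}
which we call the \emph{loss} of the point. Replacing all such points gives a basket $\cB^{(5)}$. Let $K_0$ be the value of~\eqref{eq:K3} for $\cB^{(5)}$, so that $K_X^3$ is $K_0$ minus the sum of the losses.

Let $n_r$ and $n_*$ be the numbers of points $\frac1r$ and $\frac25$ in $\cB^{(5)}$, and put $n'=\sum_{r\ge6}n_r$. By~\cite[(3.6)--(3.10)]{CC10},
\begin{align*}
n_2+n_*&=5+6P_2-4P_3+P_4,\tag{a}\\
n_3+n_*&=4+2P_2+2P_3-3P_4+P_5,\tag{b}\\
n_4+n_5+n'&=1-3P_2+P_3+2P_4-P_5,\tag{c}\\
n_*+n_5+n'&=2-P_3+2P_5-P_6,\tag{d}\\
n_5+2n'&=-3P_2-P_3+P_4+P_5+P_6-P_7.\tag{e}
\end{align*}
Substituting (a)--(d) into~\eqref{eq:K3} gives
\begin{align*}
0<12K_0&\le1-P_2-P_3+P_5,\tag{f}\\
0<60K_0&\le1-5P_2-3P_3+P_5+2P_6-n_5-3n'.\tag{g}
\end{align*}

\begin{lem}\label{lem:table}
The small weights and $\cB^{(5)}$ are as in one of the following rows, and $n_r=0$ for $r\ge7$. If $K_X^3<1/210$, then $K_X^3$ appears in the last column.
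\[
\begin{array}{clccl}
\toprule
\text{Row}&\text{Small weights}&(n_2,n_*,n_3,n_4,n_5,n_6)&K_0&K_X^3\\
\midrule
1&3,5,6,7&(1,0,7,0,1,0)&1/30&\\
2&4,6,7&(6,0,1,2,1,0)&1/30&\\
3&4,6,7,7&(5,1,0,3,0,0)&1/20&\\
4&4,5,6,7&(5,1,1,0,2,0)&1/30&1/390\\
5&4,5,6,7&(4,2,0,1,0,1)&1/60&1/420\\
6&5,7&(1,4,1,0,0,0)&1/30&\\
7&5,6,7,7&(2,3,2,0,0,0)&1/15&\\
8&\text{none}&(3,2,2,1,0,0)&1/60&1/220,\ 1/420\\
9&6&(5,0,4,0,1,0)&1/30&\\
10&6,7&(4,1,3,1,0,0)&1/20&1/286,\ 1/390\\
11&6,6,7,7&(5,0,4,1,0,0)&1/12&\\
\bottomrule
\end{array}
\]
\end{lem}
\begin{proof}
Let $g_m$ be the number of weights equal to $m$, so $g_1=0$. We use~\eqref{eq:small} throughout. In particular, at most three weights are $\le5$.

\emph{Case $g_2>0$.} Inequality (f) says $(g_2-1)g_3+g_5\ge g_2$, so $g_2=1$ and $g_5\ge1$. Then (c) gives $2g_4\ge g_5$, so the small weights are $2,4,5$. Now $(P_2,\dots,P_7)=(1,0,2,1,2,1)$, and (e) gives $n_5=1$. This contradicts (g).

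\emph{Case $g_2=0$, $g_3>0$.} By (f), $g_5\ge g_3$, so $g_3=1$. Then (e) and (g) give
\[
n_5+2n'=g_5+g_6-g_7,\qquad n'<g_6+g_7.
\]
So there is a weight $6$ or $7$. This forces $g_4=0$ and $g_5=1$, and $(g_6,g_7)$ is $(1,0)$, $(0,1)$, $(0,2)$ or $(1,1)$. In the first case $n'=0$ and $n_5=2$, contrary to (c). In the second, (d) gives $n_*=2$, contrary to (a). The third contradicts (e). The fourth is row~1.

In the remaining cases $g_2=g_3=0$, so $P_m=g_m$ for $m\le7$. By (b), $g_4\le1$.

\emph{Case $g_4=1$.} By (b) and (d), $n_5+n'\ge1+g_5-g_6$. So (g) gives $g_6\ge1$, and hence $g_5\le1$. By (d) and~\eqref{eq:small} there are four possibilities for $(g_5,g_6)$.
\begin{itemize}
\item $(0,1)$: (d) and (g) give $n'=0$ and $n_5\le1$. These are rows~2 and~3.
\item $(0,2)$: (d) and (e) give $g_7=3$, so there are too many small weights.
\item $(1,1)$: here $g_7\le1$, and (c), (e), (g) give $g_7=1$ and $(n_5,n')=(2,0)$ or $(0,1)$. The first is row~4. In the second there is a point $\frac1r$ with $r\ge6$, and $K_0=1/r-3/20$. So $r=6$, which is row~5.
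\item $(1,2)$: here $g_7=0$, and (c) and (e) give $n'=2$, contrary to (g).
\end{itemize}

\emph{Case $g_4=0$.} By (c), $g_5\le1$. If $g_5=1$, then $n_5=n'=0$ and $g_7=1+g_6$, giving rows~6 and~7. If $g_5=0$, then $n_5+n'\le2-g_6$ and $n_5+2n'=g_6-g_7$, giving rows~8--11.

It remains to check the last column. The function~\eqref{eq:loss} is increasing and superadditive in $(i,j)$. So the total loss between two neighbours is at most its value at the full numbers of copies available. In rows 1, 2, 3, 7, 9 and 11 this bounds the sum of all losses by
\[
0,\qquad\tfrac1{66}+\tfrac1{130},\qquad\tfrac1{30},\qquad\tfrac3{95}+\tfrac2{105},\qquad0,\qquad\tfrac1{48}
\]
respectively, so $K_X^3>1/100$. In row~6 we divide the four points $\frac25$ between the two adjacent intervals. The largest loss is $\frac1{60}+\frac2{195}$, from the division $2+2$, so $K_X^3\ge1/156$.

For the other rows, the relevant losses are
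\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc|cccc|ccc}
\text{point}&\frac37&\frac49&\frac5{11}&\frac6{13}&\frac7{15}&\frac5{12}&\frac38&\frac4{11}&\frac5{14}&\frac5{13}&\frac27&\frac3{10}&\frac4{13}\\ \hline
\text{loss}&\frac1{70}&\frac1{45}&\frac3{110}&\frac2{65}&\frac1{30}&\frac1{60}&\frac1{120}&\frac2{165}&\frac1{70}&\frac2{195}&\frac1{84}&\frac1{60}&\frac1{52}
\end{array}
\]
In rows~5 and~8 any two losses add up to at least $K_0$, so at most one point has been replaced. The condition $0<K_X^3<1/210$ requires it to be $\frac37$, or $\frac4{11}$ in row~8. In row~4 at most one point has been replaced, since $n_*=1$, and it must be $\frac6{13}$. In row~10 at most two have been replaced, since $n_*=n_4=1$. They must be $\frac5{11},\frac4{13}$ or $\frac6{13},\frac3{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
In row~1 we have $K_X^3=1/30$, contrary to~\eqref{eq:four}. In all other rows the four smallest weights are at least $4,5,6,7$, so $K_X^3<1/210$. This leaves rows 4, 5, 8 and 10.

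In row~4, $\cB=\{\frac12,\frac6{13},\frac13,2\times\frac15\}$, and~\eqref{eq:RR} gives $P_8=2$ and $P_9=3$. So the weights are $4,5,6,7,8,9,9$, and $k=49<72$.

In row~10, $\cB=\{\frac12,\frac5{11},\frac4{13}\}$ or $\{\frac6{13},\frac13,\frac3{10}\}$. Both give $(P_8,P_9,P_{10})=(1,2,2)$. So the weights are $6,7,8,9,9,10,10$, and $k=60<72$.

In row~8 we have $K_X^3<1/324$ by~\eqref{eq:four}. So $K_X^3=1/420$ and $\cB=\{2\times\frac12,\frac37,\frac25,2\times\frac13,\frac14\}$. By~\eqref{eq:RR}, $P_m=0$ for $1\le m\le11$. Thus all weights are at least $12$, and $k\ge85$. Now~\eqref{eq:four} gives $K_X^3<1/529$, a contradiction.

In row~5, $\cB=\{3\times\frac12,\frac37,\frac25,\frac14,\frac16\}$. The basket, $\chi(\cO_X)$, $P_1$ and $P_2$ are those of $X_{46}\subset\PP(4,5,6,7,23)$; see~\cite{IF} or~\cite[Example~1]{Z}. So the two Hilbert series agree, and the numerator of~\eqref{eq:hilb} equals
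\[
(1+t^{23})(1-t^{a_4})(1-t^{a_5})(1-t^{a_6}).
\]
By Lemma~\ref{lem:shape} it has no terms in degrees $1,\dots,a_6$. This forces $a_4=23$. But then it has a negative coefficient in degree $\min(46,a_5)\le a_6$, a contradiction.
\end{proof}

\section{Other Pfaffian threefolds and the classification}

\subsection{An entry of negative degree}
The following extends~\cite[Proposition~2.7]{BKZ}, which excludes such entries for quasismooth threefolds.

\begin{prop}\label{prop:neg}
If $n=5$ and $m_{12}=0$, then $X$ is not $\Q$-factorial, or is singular along a curve.
\end{prop}
\begin{proof}
For $i=1,2$, let $D_i\subset X$ be the locus $m_{i3}=m_{i4}=m_{i5}=0$. All Pfaffians other than $\Pf_i$ lie in $\fm\cdot(m_{i3},m_{i4},m_{i5})$. So $D_i$ is cut out by four equations in $\PP(a_0,\dots,a_6)$. Also $D_i\ne X$, since those Pfaffians do not lie in $\fm I$. Thus $D_1$ and $D_2$ are divisors.

Their intersection $Z$ is the zero locus of six entries in $\PP(a_0,\dots,a_6)$, so it is not empty. If $X$ is $\Q$-factorial, then $\dim Z\ge1$. The equations $\Pf_3,\Pf_4,\Pf_5$ vanish to order two along $Z$, so the Jacobian has rank at most two there, and $Y$ is singular over $Z$. Outside a finite subset of $X$ the punctured cone is a $\C^*$-bundle. Hence $X$ is singular along a curve.
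\end{proof}

\begin{eg}\label{eg:neg}
Take $w=(-1,-1,2,2,2)$ in $\PP^6$, or $w=(-1,-1,2,2,3)$ in $\PP(1^5,2^2)$. Let the six entries $m_{ij}$ with $i\le2<j$ be the variables other than $x_0$, and let $m_{34},m_{35},m_{45}$ be general.

The $2\times2$ minors of these six entries define a fourfold that is quasismooth away from the coordinate point of $x_0$. On it we may write $m_{ij}=\lambda_ip_j$, and $X$ is the divisor
\[
p_3m_{45}-p_4m_{35}+p_5m_{34}=0.
\]
These divisors have no base point other than that coordinate point, so $X$ is quasismooth elsewhere. At that point $m_{45}\ne0$, and $X$ has the ordinary node $m_{14}m_{25}=m_{15}m_{24}$. In the second case $X$ also has two points $\frac12(1,1,1)$ on $\PP(2,2)$.

Both are canonical threefolds with terminal singularities, with $(K_X^3,p_g)=(14,7)$ and $(7,5)$. By Proposition~\ref{prop:neg} they are not $\Q$-factorial. The first is one of the Castelnuovo varieties studied by Harris~\cite{H}.
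\end{eg}

\subsection{Proof of Theorem~\ref{thm:main}}
Proposition~\ref{prop:gor} gives the vanishing, the Gorenstein property, and $n\in\{3,5,7\}$. If $n=3$, then $X$ is a complete intersection. If $n=7$, then Proposition~\ref{prop:seven} gives case~(2).

Let $n=5$. If $w_1+w_2=0$, the deformation of~\S\ref{sec:larger} gives case~(1). If $w_1+w_2<0$, Proposition~\ref{prop:neg} gives case~(3).

Otherwise $X$ is in $\Gr(2,5)$ format, and $k\le71$ by Theorem~\ref{thm:bound}. The ambient space is well formed by Lemma~\ref{lem:gcd}. We have $a_6\le\chi_{45}$, since otherwise $x_6$ would not occur in the equations, and $X$ would be a cone and hence uniruled. Finally, $\chi(\cO_X)=1-p_g$, and Reid's plurigenus formula~\cite{YPG} holds for arbitrary canonical singularities, with a basket of terminal quotient points. So Theorem~\ref{thm:BKZ} applies, and $(a,w)$ appears in Table~\ref{tab:18}. \qed

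\begin{table}[ht]
\caption{The $18$ families of~\cite[Table~2]{BKZ}.}\label{tab:18}
\[
\begin{array}{rll@{\qquad}rll}
\toprule
\text{No.}&\text{Weights}&2w&\text{No.}&\text{Weights}&2w\\
\midrule
1&1^7&(0,2,2,2,2)&10&1^2,2^3,3^2&(1,3,3,3,5)\\
2&1^6,2&(1,1,1,3,3)&11&1^2,2^2,3^3&(2,2,4,4,4)\\
3&1^5,2^2&(0,2,2,2,4)&12&1^2,2^2,3^2,4&(1,3,3,5,5)\\
4&1^5,2^2&(2,2,2,2,2)&13&1^2,2,3^2,4,5&(0,2,4,6,8)\\
5&1^4,2^3&(1,1,3,3,3)&14&1,2^2,3^2,4,5&(1,3,5,5,7)\\
6&1^4,2^2,3&(0,2,2,4,4)&15&1,2,3^2,4^2,5&(3,3,5,5,7)\\
7&1^3,2^3,3&(1,1,3,3,5)&16&1,2,3^2,4,5^2&(2,4,4,6,8)\\
8&1^3,2^2,3^2&(0,2,2,4,6)&17&1,3,4,5,6,7,8&(3,5,7,9,11)\\
9&1^3,2^2,3^2&(2,2,2,4,4)&18&3,4^2,5^2,6,7&(3,5,7,9,11)\\
\bottomrule
\end{array}
\]
\end{table}

\begin{thebibliography}{CCC11}
\bibitem[BKZ22]{BKZ} G.~Brown, A.~M.~Kasprzyk and L.~Zhu, \emph{Gorenstein formats, canonical and Calabi--Yau threefolds}, Exp. Math. \textbf{31} (2022). Numbering follows arXiv:1409.4644 (2014).
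\bibitem[BE77]{BE} D.~A.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977).
\bibitem[CC08]{CC08} J.~A.~Chen and M.~Chen, \emph{The canonical volume of 3-folds of general type with $\chi\le0$}, J. London Math. Soc. \textbf{78} (2008); arXiv:0704.1702.
\bibitem[CC10]{CC10} J.~A.~Chen and M.~Chen, \emph{Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010); arXiv:0810.5041.
\bibitem[CCC11]{CCC} J.-J.~Chen, J.~A.~Chen and M.~Chen, \emph{On quasismooth weighted complete intersections}, J. Algebraic Geom. \textbf{20} (2011); arXiv:0908.1439.
\bibitem[Che07]{Ch} M.~Chen, \emph{A sharp lower bound for the canonical volume of 3-folds of general type}, Math. Ann. \textbf{337} (2007); arXiv:math/0407397.
\bibitem[CR02]{CR} A.~Corti and M.~Reid, \emph{Weighted Grassmannians}, in Algebraic geometry, de Gruyter, 2002; arXiv:math/0206011.
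\bibitem[Har81]{H} J.~Harris, \emph{A bound on the geometric genus of projective varieties}, Ann. Scuola Norm. Sup. Pisa \textbf{8} (1981).
\bibitem[HW15]{HW} C.~Huneke and K.-i.~Watanabe, \emph{Upper bound of multiplicity of F-rational rings and F-pure rings}, Proc. Amer. Math. Soc. \textbf{143} (2015).
\bibitem[IF00]{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.
\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Qur17]{Q} M.~I.~Qureshi, \emph{Computing isolated orbifolds in weighted flag varieties}, J. Symbolic Comput. \textbf{79} (2017); arXiv:1509.03722.
\bibitem[Rei87]{YPG} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987.
\bibitem[Zhu09]{Z} L.~Zhu, \emph{The sharp lower bound for the volume of 3-folds of general type with $\chi(\cO_X)=1$}, Math. Z. \textbf{261} (2009); arXiv:0710.4409.
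\end{thebibliography}
\end{document}
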